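\documentclass{amsart}
\usepackage[margin=95pt]{geometry}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\I}{{\mathcal I}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\begin{document}

\title[MDS codes of polynomial length]
{MDS codes of polynomial length over non prime power alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A perfect $1$-code of length $q+1$ on $q$ symbols is an MDS code with two check symbols. For general $q$, the classical constructions of MDS codes stop at a length governed by the smallest prime power exactly dividing $q$. We construct MDS codes of any fixed minimum distance, and of length a positive power of $q$, for every $q$ composed of primes from a fixed finite set. This includes alphabets of size $q=2\cdot 3^j$.
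\end{abstract}
\maketitle

\section{Introduction}

Let $A$ be an alphabet of $q\geq 2$ symbols and let $n>r\geq 2$ be integers. A \emph{code} is a subset of $A^n$. If any two of its words differ in more than $r$ places, then it has at most $q^{n-r}$ words. A code attaining this bound is an \emph{MDS code} of length $n$ and \emph{redundancy} $r$. Equivalently, it is an orthogonal array of index one and strength $n-r$. A code is a \emph{perfect $e$-code} if every element of $A^n$ differs from exactly one code word in at most $e$ places.

Whether nontrivial perfect codes exist when $q$ is not a prime power is an old question. For $e\geq3$ they do not, by work of Reuvers \cite{Reu}, Best \cite{Best} and Hong \cite{Hong}. For $e=2$, Bennett \cite{Ben} has recently combined the sphere packing condition and Lloyd's theorem with Diophantine approximation. He shows, among other things, that only finitely many such codes can exist if the greatest prime factor $P(q)$ is bounded. For $e=1$ these two conditions cannot exclude any alphabet, since the length $n=q+1$ always satisfies both. A perfect $1$-code of this length is precisely an MDS code of redundancy $2$. Golomb and Posner \cite{GP} excluded $q=6$ by observing that such a code could be shortened to a pair of orthogonal Latin squares.

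It is thus natural to ask how close one can come. Write $N_r(q)$ for the greatest length of an MDS code of redundancy $r$ on $q$ symbols. The sphere packing bound gives $N_2(q)\leq q+1$, with equality exactly when a perfect $1$-code of length $q+1$ exists. Deleting coordinates then gives
\begin{equation}\label{upper}
N_r(q)\leq q+r-1 .
\end{equation}
The general lower bounds known to us are the following.
\begin{itemize}
\item If $q$ is a prime power, then Reed--Solomon codes supply every length $n\leq q$ (Bush \cite{Bush1}).
\item The product of MDS codes on $q_1$ and $q_2$ symbols is an MDS code on $q_1q_2$ symbols (Bush \cite{Bush2}, extending a theorem of MacNeish). Applied to the prime power factors of $q$, this gives only the trivial length $r+1$ when $q\equiv2\pmod 4$.
\item Given $n$, $r$, $v$ and a prime $p$, there is an MDS code on $vp^j$ symbols for all large $j$ (Blanchard \cite{Bla}, by the block spreading method of Wilson \cite{Wil}).
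\item Given $n$ and $r$, there is an MDS code on $q$ symbols for all large $q$ (Keevash \cite{Kee2}).
\end{itemize}
The last two results treat $n$ as fixed, and their methods need alphabets at least exponentially large in $n$. Block spreading, for instance, reserves separate coordinates of the factor $\F_p^j$ for each of the $\binom nr$ sets of $r$ positions.

We show that, for alphabets with bounded prime factors, the true order of growth is a power of $q$.

\begin{thm}\label{thm-smooth}
Let $r\geq2$ and $P_0\geq2$ be integers. There is a constant $c=c(r,P_0)>0$ such that an MDS code of length $n$ and redundancy $r$ on $q$ symbols exists whenever $P(q)\leq P_0$ and $r<n\leq q^c$.
\end{thm}

Together with (\ref{upper}), this gives $\log N_r(q)\asymp\log q$ for such $q$. The reason is that one high prime power dividing $q$ can compensate for the small ones.

\begin{thm}\label{thm-power}
For each $r\geq2$ there is a constant $C=C(r)$ with the following property. If $n>r$ and $v\geq1$ are integers, $p$ is prime, $j\geq C$ and $p^j\geq(nv)^C$, then there is an MDS code of length $n$ and redundancy $r$ on $vp^j$ symbols.
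\end{thm}

Both results follow from a more explicit one.

\begin{thm}\label{thm-main}
There is an absolute constant $Q_0$ with the following property. Let $n>r\geq2$ and $v\geq1$ be integers, and let $Q$ be a prime power with
$$
Q\geq\max\{v,\;(2n)^{2r},\;Q_0\}.
$$
Then there is an MDS code of length $n$ and redundancy $r$ on $vQ^{94r+61}$ symbols.
\end{thm}

These theorems do not decide whether perfect codes exist over non prime power alphabets. Our exponent $c$ is small, whereas a perfect code would need length $q+1$, and we say nothing about squarefree $q$. The lengths we obtain are, however, out of reach of additive codes. An MDS code that is a subgroup of $A^n$, with $A$ abelian, splits into primary parts, each of them MDS. By (\ref{upper}) its length is at most $p^a+r-1$ for every $p^a\,\|\,q$ (compare Lenstra \cite{Len}).

The outline of our proof comes from design theory. As in \cite{Wil} and \cite{Bla}, we multiply the alphabet by a vector space, and as in \cite{RS} we begin with a solution in signed integers. Following Keevash \cite{Kee1}, we repair an imperfect algebraic design by local exchanges, which start from the usual switching of linear subcodes (see Potapov \cite{Pot}). The difficulty is that the strength $n-r$ is now a power of $q$, so that any exchange involves exponentially many words. We therefore exchange whole cosets of linear codes at a time. The main new device, Lemma \ref{move}, changes what a code covers for a single set of $r$ positions and for no other, at the cost of a factor of only $Q^r$ in the size of the alphabet.

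\section{Preliminaries and two quick deductions}\label{Sec2}

Let $\I$ be the set of $r$-element subsets of $\{1,\ldots,n\}$, and put $K=|\I|\leq n^r$. For $I\in\I$, an \emph{$I$-face} of $A^n$ is the set of all $|A|^r$ words with prescribed entries outside $I$. A code is MDS of redundancy $r$ if and only if it meets each $I$-face exactly once, for every $I\in\I$. We identify $(A\times B)^n$ with $A^n\times B^n$, so that its $I$-faces are the products of the $I$-faces of the two factors.

If negative multiplicities are allowed, the problem has a small solution over every alphabet.

\begin{lem}\label{signed}
Let $A=\{0,1,\ldots,w-1\}$. There is a function $g:A^n\to\Z$ with $|g|\leq(2n)^{r-1}$ whose sum over every $I$-face, $I\in\I$, equals $1$.
\end{lem}

\begin{proof}
Write $|s|$ for the integer sum of the entries of a word $s$. Put $g(s)=g_{|s|}$, where
$$
\sum_{m\geq0}g_mz^m=\frac{(1-z)^{r-1}}{(1-z^w)^r}.
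$$
Suppose that the prescribed entries of a face have sum $y$. Replacing each free entry $x_i$ by $w-1-x_i$, we see that the sum of $g$ over the face is $\sum_{x\in A^r}g_{y+r(w-1)-|x|}$. This is the coefficient of $z^{y+r(w-1)}$ in
$$
\frac{(1-z)^{r-1}}{(1-z^w)^r}\left(\frac{1-z^w}{1-z}\right)^r=\frac1{1-z},
$$
and so equals $1$. Since $|s|<nw$, we have $|g(s)|\leq2^{r-1}\binom{n+r-2}{r-1}\leq(2n)^{r-1}$.
\end{proof}

We next deduce Theorems \ref{thm-smooth} and \ref{thm-power} from Theorem \ref{thm-main}. For Theorem \ref{thm-power}, put $D=94r+61$, take $C\geq D+1$, and set
$$
a=\lfloor j/(D+1)\rfloor\geq j/(2D+2),\qquad Q=p^a.
$$
Then $Q\geq(nv)^{C/(2D+2)}$, so Theorem \ref{thm-main} applies once $C$ is large in terms of $r$. It gives a code on $vQ^D$ symbols. Since $p^{j-aD}\geq Q\geq n$, we may take the product of this code with a Reed--Solomon code on $p^{j-aD}$ symbols. This proves Theorem \ref{thm-power}.

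For Theorem \ref{thm-smooth}, let $\omega$ be the number of primes up to $P_0$. Let $p^j$ be the largest prime power exactly dividing $q$, so that $p^j\geq q^{1/\omega}\geq n^{1/(c\omega)}$. Let $v$ be the product of those other prime powers exactly dividing $q$ that are smaller than $n$. Then $nv\leq n^\omega$. If $c$ is small enough in terms of $r$ and $P_0$, we have both $p^j\geq(nv)^C$ and $p^j\geq P_0^C$, and the latter gives $j\geq C$. Theorem \ref{thm-power} therefore yields a code on $vp^j$ symbols. Each remaining prime power factor of $q$ is at least $n$ and carries a Reed--Solomon code. Taking the product proves Theorem \ref{thm-smooth}.

\section{$q=vQ^{94r+61}$ : the proof of Theorem \ref{thm-main}}\label{Sec3}

Let $\F$ be the field with $Q$ elements. Our hypothesis implies that
\begin{equation}\label{big}
Q\geq16K^2 .
\end{equation}
Choose $\alpha_1,\ldots,\alpha_n\in\F$ so that the sums
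$$
\sigma(I)=\sum_{i\in I}\alpha_i,\qquad I\in\I,
$$
are distinct. This is possible because we need only avoid fewer than $Q$ hyperplanes of $\F^n$. Since $n>r$, the $\alpha_i$ are then distinct as well. We also fix an MDS code $\mathcal R\subset(\F^r)^n$ of redundancy $r$, for instance a product of Reed--Solomon codes. All vector spaces below are finite-dimensional over $\F$.

\subsection{Labels and blocks}

For a vector space $V$, a \emph{pattern} in $V$ is a function $f:\I\to V$ of the shape $f(I)=x+\sigma(I)y$, with $x,y\in V$. There are $|V|^2$ patterns. Those taking the value $x$ at $I$ are
\begin{equation}\label{pencil}
f_{I,x,y}(J)=x+(\sigma(J)-\sigma(I))\,y,\qquad y\in V,
\end{equation}
and at any $J\neq I$ they take each value in $V$ exactly once.

\begin{prop}\label{labels}
\begin{enumerate}
\item[(a)] We can give each $I$-face of $V^n$, $I\in\I$, a label in $V$, and attach to each pattern $f$ a set $B(f)\subset V^n$, so that $B(f)$ meets an $I$-face exactly once if its label is $f(I)$, and misses it otherwise.
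\item[(b)] Let $I_0\in\I$. There is a function $h:\I\to\F$, with
$$
h(I)=\frac1{\sigma(I)-\sigma(I_0)}\quad\mbox{ for }I\neq I_0,
$$
that has the following property. We can give each $I$-face of $(\F^r)^n$ a label in $\F$, and attach to each function $f=a+bh$, $a,b\in\F$, a set $B'(f)\subset(\F^r)^n$, so that $B'(f)$ meets an $I$-face exactly once if its label is $f(I)$, and misses it otherwise.
\end{enumerate}
\end{prop}

\begin{proof}
For $i\in I$, put $c_{I,i}=\prod_{k\in I\setminus\{i\}}(\alpha_i-\alpha_k)^{-1}$. By Lagrange interpolation,
\begin{equation}\label{lagrange}
\sum_{i\in I}c_{I,i}\,\alpha_i^k=
\begin{cases}
0&\mbox{if }0\leq k\leq r-2,\\
1&\mbox{if }k=r-1,\\
\sigma(I)&\mbox{if }k=r.
\end{cases}
\end{equation}
Let $\Phi_1,\ldots,\Phi_n:Z\to Y$ be linear maps such that $\Phi_I=\sum_{i\in I}c_{I,i}\Phi_i$ is injective for each $I\in\I$. For $y\in Y$, define
$$
E(y)=\Big\{z\in Z^n\;:\;\sum_{i=1}^n\alpha_i^kz_i=0\;\mbox{ for }0\leq k\leq r-2,\quad\sum_{i=1}^n\Phi_iz_i=y\Big\}.
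$$
On an $I$-face, the first $r-1$ equations form a Vandermonde system of rank $r-1$. By (\ref{lagrange}), its solutions are $z_i=z_i^0+c_{I,i}\zeta$ for $i\in I$, where $z^0$ is one solution and $\zeta\in Z$ is arbitrary. The last equation becomes $y^0+\Phi_I\zeta=y$, with $y^0$ independent of $\zeta$. The face thus determines a coset of $\Phi_I(Z)$ in $Y$. The set $E(y)$ meets the face exactly once if $y$ lies in this coset, and misses it otherwise.

For (a), take $Z=V$, $Y=V^2$ and $\Phi_i\zeta=(\alpha_i^r\zeta,-\alpha_i^{r-1}\zeta)$. Then $\Phi_I\zeta=(\sigma(I)\zeta,-\zeta)$. The cosets of the image are the level sets of $(x,y)\mapsto x+\sigma(I)y$, and we use the value of this map as the label.

For (b), write $I_0=\{i_1,\ldots,i_r\}$ and $u(I)=\sigma(I)-\sigma(I_0)$. Let $\epsilon_k(I)$ be $c_{I,i_k}$ if $i_k\in I$, and $0$ otherwise. Each of the functions $1,u,\epsilon_1,\ldots,\epsilon_r$ has the shape $I\mapsto\sum_{i\in I}c_{I,i}\phi_i$ with $\phi_i\in\F$. We may therefore choose maps $\Phi_i:\F^r\to\F^{r+1}$ for which
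$$
\Phi_I\zeta=\big(\zeta_1,\;u\zeta_1+\epsilon_r\zeta_r,\;\zeta_2-\epsilon_1\zeta_1,\;\ldots,\;\zeta_r-\epsilon_{r-1}\zeta_{r-1}\big),
$$
all functions being evaluated at $I$. This map is injective, so its image is a hyperplane. The image meets $\F^2\times\{0\}^{r-1}$ in the line spanned by $(1,u+\epsilon_1\cdots\epsilon_r,0,\ldots,0)$. Now $u$ vanishes exactly at $I_0$, while $\epsilon_1\cdots\epsilon_r$ is nonzero exactly at $I_0$. Hence
$$
h=(u+\epsilon_1\cdots\epsilon_r)^{-1}
$$
is defined on all of $\I$ and has the stated values. Each coset of the image contains exactly one vector $(\lambda,0,\ldots,0)$, and we use $\lambda$ as the label. The coset of $(a,-b,0,\ldots,0)$ has label $a+bh(I)$, as required.
\end{proof}

From now on, the labels of part (a) are fixed for each vector space that occurs. We identify $x\in V$ with the constant pattern of value $x$.

\subsection{Moving a hole}

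Let $X_I\subset V$ for $I\in\I$. We say that a subset of $V^n\times(\F^r)^n$ \emph{serves} the family $(X_I)$ if it meets an $I$-face $\Gamma\times\Gamma'$ exactly once when the label of $\Gamma$ lies in $X_I$, and misses it otherwise. For example, $B(x)\times\mathcal R$ serves the family with $X_I=\{x\}$ for all $I$. This definition makes no reference to a label of $\Gamma'$. We are therefore free to apply Proposition \ref{labels}(b) with a different $I_0$ in each part of a construction.

\begin{lem}\label{move}
Let $W$ be an affine plane in $V$, let $a$ and $b$ be distinct points of $W$, and let $I_0\in\I$. Some set serves the family
$$
X_{I_0}=W\setminus\{b\},\qquad X_I=W\setminus\{a\}\quad(I\neq I_0).
$$
\end{lem}

\begin{proof}
Apply Proposition \ref{labels}(b) with this $I_0$, and put $u=\sigma-\sigma(I_0)$. Each face of $V^n\times(\F^r)^n$ now has a label in $V\times\F$. The set $B(f)\times B'(f')$ meets precisely the $I$-faces labelled $(f(I),f'(I))$, once each. It thus suffices to list pairs $(f,f')$ whose values at each $I$ run through $X_I\times\F$ exactly once.

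Choose affine coordinates on $W$ with $b=(0,0)$ and $a=(1,0)$. For $\lambda\in\F$ put $y_\lambda=(\lambda,1)$, noting that $a\notin\F y_\lambda$. For each $\lambda\in\F$, we first take the pairs
$$
(x,\lambda),\quad x\in W\setminus(\F y_\lambda\cup\{a\}),\qquad\mbox{ and }\qquad\big((t+u)y_\lambda,\lambda\big),\quad t\in\F\setminus\{0\}.
$$
Their values at $I$ are distinct, and make up all of $W\times\F$ apart from the two disjoint sets
$$
\{a\}\times\F\qquad\mbox{ and }\qquad L_I=\{(u(I)y_\lambda,\lambda):\lambda\in\F\}.
$$
Now add the $Q$ pairs
$$
(a+uy_\mu,\;\mu+h),\qquad\mu\in\F.
$$
If $I\neq I_0$, then $a+u(I)y_\mu=u(I)y_\lambda$ with $\lambda=\mu+1/u(I)=\mu+h(I)$. The new pairs therefore fill $L_I$, and leave $\{a\}\times\F$ uncovered. At $I_0$ we have $u=0$. There they fill $\{a\}\times\F$, and leave $L_{I_0}=\{b\}\times\F$ uncovered.
\end{proof}

Using many planes, we can vacate sparse sets of labels chosen separately for each $I$.

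\begin{prop}\label{complete}
Let $A_I$, $I\in\I$, be pairwise disjoint subsets of $V$, each of size $m\geq1$. If $2K^2Q^4m<|V|$, then some set serves the family $(V\setminus A_I)$.
\end{prop}

\begin{proof}
Write $A_I=\{b_{I,1},\ldots,b_{I,m}\}$. We claim that there are points $a_1,\ldots,a_m$ outside $\bigcup A_I$, and affine planes $W_{I,k}$ containing $a_k$ and $b_{I,k}$, such that the sets $\{a_k\}$ and $W_{I,k}\setminus\{a_k\}$ are all pairwise disjoint.

We choose these for $k=1,\ldots,m$ in turn. At stage $k$, let $X$ be the union of all the $A_I$ and of the planes already chosen, so that $|X|\leq KmQ^2$. Pick $a$ and $y_I$, $I\in\I$, independently and uniformly in $V$. Consider the list of at most $KQ^2$ points consisting of $a$ and
$$
a+\lambda(b_{I,k}-a)+\mu y_I,\qquad I\in\I,\quad(\lambda,\mu)\in\F^2\setminus\{(0,0)\}.
$$
The entries with $(\lambda,\mu)=(1,0)$ are the points $b_{I,k}$, and every other entry is uniformly distributed. The difference of two entries is either uniformly distributed, or equal to $\lambda(b_{I,k}-b_{J,k})$ with $\lambda\neq0$ and $I\neq J$, in which case it is nonzero. The probability that two entries coincide, or that an entry other than the $b_{I,k}$ lies in $X$, is therefore at most
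$$
\frac{K^2Q^4+K^2Q^4m}{|V|}<1 .
$$
Any outcome avoiding these events provides $a_k=a$ and the planes $W_{I,k}$. The points $b_{I,k}$ lie on no earlier plane, since they belonged to $X$ at every earlier stage. This proves the claim.

Apply Lemma \ref{move} to each $(W_{I,k},a_k,b_{I,k},I)$. Take the union of the resulting sets and of the sets $B(x)\times\mathcal R$ for all $x$ outside the planes. Fix $J\in\I$ and $k$. For $J$-faces, the plane $W_{I,k}$ with $I\neq J$ accounts for the labels $W_{I,k}\setminus\{a_k\}$, and the plane $W_{J,k}$ accounts for $W_{J,k}\setminus\{b_{J,k}\}$. Hence every label outside $A_J$ is accounted for exactly once, and no label in $A_J$ is.
\end{proof}

\subsection{Patterns with prescribed loads}

Given a multiset of patterns, the \emph{load} at $(I,x)$ is the number of its members $f$ with $f(I)=x$.

\begin{prop}\label{loads}
Let $U$ be a vector space with $T$ elements, and let $G_I$, $I\in\I$, be subsets of $U$, each of size $\gamma T$. Put $\eta=Q^{-2}$, and let $\ell$ and $\ell'$ be positive integers. Suppose that
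\begin{equation}\label{hyp}
K\gamma\leq\eta,\qquad\gamma\ell'\leq\eta\ell\qquad\mbox{ and }\qquad KT\leq\eta\ell .
\end{equation}
Then there is a multiset of patterns in $U$ such that
\begin{enumerate}
\item[(i)] each member $f$ has $f(I)\in G_I$ for at most one $I$;
\item[(ii)] the load at $(I,x)$ is $Q\ell'$ if $x\in G_I$, and $Q\ell$ otherwise.
\end{enumerate}
\end{prop}

\begin{proof}
Call $f$ \emph{clean} if $f(I)\notin G_I$ for all $I$. The number $N$ of clean patterns satisfies $(1-\eta)T^2\leq N\leq T^2$. Put
$$
S=(1-\gamma)T\ell+\gamma T\ell'\qquad\mbox{ and }\qquad\beta=\lfloor S/(KN)\rfloor .
$$
From (\ref{hyp}),
\begin{equation}\label{beta}
\beta\geq\frac{(1-\eta)\ell}{KT}-1\geq\frac{\ell}{2KT}.
\end{equation}
Form $K$ \emph{stocks}, one for each $I\in\I$. Into each stock put either $Q\beta$ or $Q(\beta+1)$ copies of every clean pattern, in such a way that there are $QS$ patterns altogether. In the combined multiset, all loads are multiples of $Q$, and for each $I$ their sum is the one required by (ii). The load at $(I,x)$ is zero if $x\in G_I$. In every case it is at most
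$$
QKT(\beta+1)\leq Q\left(\frac{\ell+\gamma\ell'}{1-\eta}+KT\right)\leq Q\ell(1+4\eta).
$$
No load therefore exceeds its target by more than $4\eta Q\ell$.

Fix $I$. Suppose that the load at $(I,x)$ is above its target, so that $x\notin G_I$, and that the load at $(I,x')$ is below its target. Put $\delta=x'-x$. In the notation of (\ref{pencil}), we look for a coset $y_0+\F\delta$ such that stock $I$ still contains $f_{I,x,y}$ for all $y\in y_0+\F\delta$. We remove one copy of each of these $Q$ patterns, and replace them by the patterns $f_{I,x',y}$, $y\in y_0+\F\delta$. The new patterns belong to our multiset but to no stock.

This transfers a load of $Q$ from $(I,x)$ to $(I,x')$. At any $J\neq I$, both the old and the new patterns run once through the coset
$$
x+(\sigma(J)-\sigma(I))y_0+\F\delta .
$$
Thus no other load changes, and the new patterns avoid $G_J$ for all $J\neq I$.

It remains to see that a suitable coset always exists. At most $\eta T$ of the patterns $f_{I,x,y}$ fail to be clean. Copies of the others leave stock $I$ only in transfers out of $(I,x)$, so at most $4\eta Q\ell$ copies are ever removed. By (\ref{beta}), at most $4\eta\ell/\beta\leq8\eta KT$ of these patterns can run out. So at most $9\eta KT$ values of $y$ are unavailable. By (\ref{big}), this is less than the number $T/Q$ of cosets of $\F\delta$.

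Since all loads and targets are multiples of $Q$, repeated transfers bring every load for $I$ to its target. Treating each $I$ in turn proves the proposition.
\end{proof}

\subsection{An approximate solution}

Put
$$
w=vQ^{30},\qquad T=Q^{31r+10},\qquad M=Q^{62r+21},
$$
so that $Q^{30}\leq w\leq Q^{31}$. Let $A=\{0,1,\ldots,w-1\}$, and let $U$ and $V$ be vector spaces with $T$ and $M$ elements. Our alphabet will be
$$
A\times U\times V\times\F^r,
$$
which has $vQ^{94r+61}$ elements.

By a theorem of Ingham \cite{Ing}, the interval $(x,x+x^{2/3}]$ contains a prime for all sufficiently large $x$. If $Q_0$ is large enough, there is thus a prime $t$ with $w<t\leq w+w^{2/3}$. For $s\in A^n$, define
$$
\theta(s)=\Big(\sum_{i=1}^n i^ks_i\Big)_{0\leq k<r}\in(\Z/t\Z)^r .
$$
Since $t>w>n$, Vandermonde's determinant shows that $\theta$ is injective on every face. Choose pairwise disjoint sets $R_\theta\subset U$, for $\theta\in(\Z/t\Z)^r$, each of size $\lfloor T/t^r\rfloor$. For a face $\Gamma$ of $A^n$, put
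$$
G(\Gamma)=U\setminus\bigcup_{s\in\Gamma}R_{\theta(s)} .
$$
These sets all have the same size $\gamma T=T-w^r\lfloor T/t^r\rfloor$, and
\begin{equation}\label{gamma}
\gamma\leq1-\left(\frac wt\right)^r+\frac{w^r}T\leq(r+1)Q^{-10}\leq Q^{-9}.
\end{equation}

A \emph{cell} is a triple $(I,\Gamma,x)$, where $I\in\I$, $\Gamma$ is an $I$-face of $A^n$ and $x\in U$. It is \emph{vacant} if $x\in G(\Gamma)$. An \emph{owner} is a pair $(s,x)$ with $s\in A^n$ and $x\in R_{\theta(s)}$. Writing $\Gamma_I(s)$ for the $I$-face through $s$, we say that $(s,x)$ \emph{owns} the $K$ cells $(I,\Gamma_I(s),x)$. A vacant cell has no owner, and every other cell has exactly one. The union of the sets $\{s\}\times B(x)$ over all owners would be an MDS code in $A^n\times U^n$, were it not for the vacant cells.

\subsection{The proof of Theorem \ref{thm-main} concluded}

We will fill the vacant cells, taking in the process a small part of every owned cell. Proposition \ref{complete} then lets each owner cover exactly what is left of its cells.

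Write $M/Q=aw^r+b$ with $0\leq b<w^r$. With $g$ as in Lemma \ref{signed}, put
$$
\ell'(s)=a+b\,g(s)\quad(s\in A^n)\qquad\mbox{ and }\qquad\ell=\left\lfloor\frac M{Q^7w^r}\right\rfloor .
$$
For every face $\Gamma$ of $A^n$, we have
\begin{equation}\label{exact}
\sum_{s\in\Gamma}Q\ell'(s)=M .
\end{equation}
Also $a\geq Q^{31r+20}>|b\,g(s)|$ and $\ell\geq Q^4T$. Hence
$$
0<\ell'(s)\leq\frac{2M}{Qw^r}\leq4Q^6\ell .
$$
By (\ref{big}) and (\ref{gamma}), the inequalities (\ref{hyp}) hold with $\ell'=\ell'(s)$.

For each $s\in A^n$, let $\mathcal L(s)$ be the multiset of patterns in $U$ given by Proposition \ref{loads}, with $G_I=G(\Gamma_I(s))$ and $\ell'=\ell'(s)$. A \emph{patch} is a pair $(s,f)$ with $f\in\mathcal L(s)$, repeated patterns being counted as different patches. We say that it \emph{visits} the $K$ cells $(I,\Gamma_I(s),f(I))$. By Proposition \ref{loads} and (\ref{exact}),
\begin{itemize}
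\item each patch visits at most one vacant cell;
\item each vacant cell is visited by exactly $M$ patches;
\item each owned cell is visited by exactly $m=Q\ell w^r\leq MQ^{-6}$ patches.
\end{itemize}

We now attach to every patch a pattern $f^*$ in $V$, and say that the patch \emph{claims} the label $f^*(I)$ at the cell $(I,\Gamma_I(s),f(I))$. We require that
\begin{enumerate}
\item[(A)] the $M$ claims at each vacant cell are distinct, and so exhaust $V$;
\item[(B)] for each owner, the $Km$ claims made at its $K$ cells are all distinct.
\end{enumerate}
To arrange (A), fix at each vacant cell a bijection from its visitors to $V$. This prescribes at most one value of each $f^*$. Then treat the patches one at a time, choosing $f^*$ uniformly among the patterns that have the prescribed value, or among all patterns if no value is prescribed. By (\ref{pencil}), each claim of this patch at an owned cell is uniformly distributed in $V$, and so is the difference of any two of its claims. The probability of a repetition forbidden by (B) is thus at most $(K^2m+K^2)/M<1$. A suitable choice therefore exists at every step.

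For an owner $(s,x)$, let $A_I(s,x)$ be the set of labels claimed at $(I,\Gamma_I(s),x)$. By (B), these $K$ sets are pairwise disjoint and have size $m$. Moreover, $2K^2Q^4m\leq2K^2Q^{-2}M<M$. Proposition \ref{complete} gives a set $\mathcal D(s,x)\subset V^n\times(\F^r)^n$ serving the family $(V\setminus A_I(s,x))$.

Finally, let $\mathcal C\subset A^n\times U^n\times V^n\times(\F^r)^n$ be the union of the sets
$$
\{s\}\times B(f)\times B(f^*)\times\mathcal R
$$
over all patches $(s,f)$, and of the sets
$$
\{s\}\times B(x)\times\mathcal D(s,x)
$$
over all owners $(s,x)$. Consider any $I$-face $\Gamma\times\Gamma_U\times\Gamma_V\times\Gamma'$, and let $x$ and $x^*$ be the labels of $\Gamma_U$ and $\Gamma_V$. The set of a patch meets this face if and only if the patch visits the cell $(I,\Gamma,x)$ and claims $x^*$ there. The set of an owner meets it if and only if that owner owns the cell and $x^*$ is not claimed there. In either case the intersection is a single word.

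If the cell is vacant, it has no owner, and by (A) exactly one patch claims $x^*$. If the cell is owned, then by (B) either exactly one patch claims $x^*$ and the owner's set misses the face, or no patch claims $x^*$ and the owner's set meets it. Thus $\mathcal C$ meets every face exactly once, and is an MDS code of length $n$ and redundancy $r$. Theorem \ref{thm-main} follows.

\end{document}
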